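\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\sfs}{{\mathsf s}}
\newcommand{\La}{\Lambda}
\newcommand{\del}{\partial}
\newcommand{\bL}{{\mathbf L}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\begin{document}

\title[Weighted extremal Levi--K\"ahler quotients]
{Weighted extremal Levi--K\"ahler quotients\\ of products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

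\begin{abstract}
We determine which toric Levi--K\"ahler quotients of a product of odd dimensional spheres are $(w,p)$-extremal, for $p\geq m+2$, where $m$ is the complex dimension. Up to a CR twist, they are products of ambitoric surfaces and of toric bundles over round projective lines whose twisting satisfies explicit balancing equations. For products of $3$-spheres and $p=m+2$ we solve these equations. This gives a complete list, whose simplest members are the projective cubes of Apostolov, Calderbank, Gauduchon and Legendre. We also show that the only smooth compact extremal quotients are products of Fubini--Study metrics.
\end{abstract}

\maketitle

\section*{Introduction}

Explicit extremal K\"ahler metrics are scarce, and in toric geometry nearly all of them come from an ansatz which separates variables. The Levi--K\"ahler quotient of Apostolov, Calderbank, Gauduchon and Legendre~\cite{ACGL} supplies explicit metrics without assuming such a separation. It attaches a toric K\"ahler metric $h_\bL$, a quotient of $\Sph^{2m_1+1}\times\cdots\times\Sph^{2m_\ell+1}$, to every labelled polytope $\Delta$ with the combinatorics of a product of simplices of dimensions $m_1,\ldots,m_\ell$. It is natural to ask when this metric is canonical.

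Given a positive Killing potential $w$ and a real number $p$, a K\"ahler metric $g$ of complex dimension $m$ and scalar curvature $s$ is called \emph{$(w,p)$-extremal} if
\[
s_{w,p}=w^2s-2(p-1)\,w\,\Delta_gw-p(p-1)\,|dw|^2
\]
is a Killing potential. For constant $w$ this is Calabi's condition. For $p=2m$ it is the condition studied in conformally K\"ahler, Einstein--Maxwell geometry~\cite{AM}. The main curvature theorem of~\cite{ACGL} (Theorem~6 there) says that if all the spheres are $3$-spheres and $\Delta$ is projectively equivalent to a cube, then $h_\bL$ is $(w,m+2)$-extremal for a distinguished $w$.

Apostolov and Calderbank~\cite{AC} later explained this result. They showed that a metric is $(w,m+2)$-extremal exactly when its CR twist by $w$ is extremal, so the theorem extends to any polytope projectively equivalent to a product of simplices. They also classified the $(w,m+2)$-extremal metrics within the ansatz for projective cubes. P\'u\v{c}ek~\cite{Pucek} treated extremality for much larger families of separable toric geometries, and metrics admitting two weights $w$ are studied in~\cite{BHLT}. For $\ell\geq3$, however, a general $\Delta$ is not projectively a product, and these works do not decide whether its Levi--K\"ahler metric is weighted extremal.

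We settle this for all dimensions of the spheres, all polytopes, all positive affine $w$ and all $p\geq m+2$. Theorem~\ref{t:main}, in Section~\ref{s:main}, states that $h_\bL$ is $(w,m+2)$-extremal if and only if its twist by $w$ is a product of extremal ambitoric surfaces and of a toric bundle of the following kind. The base is a product of round projective lines, the fibre is a product of Bochner-flat weighted projective spaces, and the twisting satisfies the balancing equations~\eqref{eq:bal}. A similar description holds for $p=m+3$. For every other $p>m+2$, the function $w$ must be constant.

In Section~\ref{s:cuboids} we return to products of $3$-spheres and solve the balancing equations. The outcome, Theorem~\ref{t:cuboid}, is a complete list with five kinds of irreducible factors. Two are familiar: ambitoric surfaces~\cite{ACG,Leg} and metrics of Calabi type~\cite{HS}. The other three appear to be new. One of them occurs only for five spheres and is governed by the root system $A_2$.

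Section~\ref{s:rigid} draws some consequences. The expected converse of the theorem of~\cite{ACGL}, that $(w,m+2)$-extremality forces $\Delta$ to be projectively a product, is true when no $3$-sphere is present. It is false whenever $\ell\geq3$ and a $3$-sphere is present. In that case there are even irreducible orbifolds of constant scalar curvature, so the absence of new extremal metrics for $\ell>2$, noted in~\cite{ACGL} for projective cubes, does not persist in general. On the other hand, Theorem~\ref{t:smooth} shows that a smooth compact quotient is extremal only if it is a product of Fubini--Study metrics.

The proofs rest on a formula, derived in Section~\ref{s:prelim}, which expresses the scalar curvature through determinants that are affine in the momenta of each sphere separately. Extremality means that the poles of this rational function cancel, and this controls how the determinants factor.

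Two questions are left open. When the fibre has a factor of dimension at least two, we do not list all solutions of~\eqref{eq:bal}; Example~\ref{ex:dihedral} shows that every dihedral arrangement of lines gives one. We also do not treat $p<m+2$.

\section{Levi--K\"ahler metrics and their scalar curvature}\label{s:prelim}

\subsection{Polytopes of product type}

Let $\cI=\{1,\ldots,\ell\}$, let $m=m_1+\cdots+m_\ell$ with $m_i\geq1$, and let $\Sigma=\prod_i\Sigma_i$, where
\[
\Sigma_i=\{\sigma_{ir}\geq0\ (0\leq r\leq m_i),\ \textstyle\sum_r\sigma_{ir}=1\}.
\]
We use $\sigma_i=(\sigma_{i1},\ldots,\sigma_{im_i})$ as coordinates on $\Sigma_i$. A \emph{polytope of type} $(m_1,\ldots,m_\ell)$ is a compact convex $m$-dimensional polytope $\Delta=\{L_{ir}\geq0\}$, labelled by the affine functions $L_{ir}$, whose facets meet in the same pattern as those of $\Sigma$. Let $\mu$ denote affine coordinates on $\Delta$ and $\h$ the space of affine functions. Put
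\[
\La_i=\textstyle\sum_rL_{ir},\qquad E_i=\mathrm{span}\{L_{i0},\ldots,L_{im_i}\}\subseteq\h .
\]

We use the following facts from~\cite[Theorems 4 and 5]{ACGL}. Each such polytope determines a torus Lie algebra acting transversally on $\prod_i\Sph^{2m_i+1}$, and a Levi--K\"ahler metric $h_\bL$. The functions $\sigma_{ir}=L_{ir}/\La_i$ define a diffeomorphism $\Delta\to\Sigma$. The metric has symplectic potential $\frac12G$, where $G=\sum_{i,r}L_{ir}\log(L_{ir}/\La_i)$. For rational labels $h_\bL$ lives on a compact toric orbifold, but we shall not need rationality.

Since $\Hess G=\sum_i\La_i\sum_rd\sigma_{ir}^2/\sigma_{ir}$, its inverse is
\begin{equation}\label{eq:H}
H=\sum_{i\in\cI}\La_i^{-1}H_i,\qquad H_i^{rs}=\sigma_{ir}\delta_{rs}-\sigma_{ir}\sigma_{is}.
\end{equation}
We write $H_i(f,g)$ for $H_i(df,dg)$, and note that $H_i$ vanishes at the vertices of $\Sigma_i$. For a symmetric tensor $T$, let $\dv^2T=\sum\del_\alpha\del_\beta T^{\alpha\beta}$ in the coordinates $\mu$, and define $\dv_i^2$ likewise in the coordinates $\sigma_i$. Abreu's formula~\cite{Abreu} $s=-2\dv^2H$ gives, for $w\in\h$ positive on $\Delta$,
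\begin{equation}\label{eq:swp}
s_{w,p}=-2w^{p+1}\dv^2(w^{1-p}H).
\end{equation}
The metric is $(w,p)$-extremal exactly when this function is affine.

If $\ell=1$, then $h_\bL$ is Bochner-flat~\cite{Bryant}, and is a Fubini--Study metric when $\La_1$ is constant. Writing $1=\sum e_rL_r$, $f=\sum f_rL_r$ and $g=\sum g_rL_r$, we get from~\eqref{eq:H}
\begin{equation}\label{eq:simplex}
H(f,g)=\textstyle\sum_rL_r(f_r-fe_r)(g_r-ge_r).
\end{equation}
Thus $H$ is a polynomial in $\mu$ of degree at most $3$.

\subsection{Determinants}

Call a polynomial $f(\sigma)$ \emph{multi-affine} if it is affine in each $\sigma_i$ separately, and let $\supp f$ be the set of $i$ such that $f$ involves $\sigma_i$. The factors of a multi-affine polynomial are multi-affine and have disjoint supports. In particular it is square-free, and if it is real then its irreducible factors over $\C$ can be taken real.

For $e=(e_{ir})$ put $\phi_i(e)=\sum_r\sigma_{ir}e_{ir}$. The space $K=\{e:\sum e_{ir}L_{ir}=0\}$ has dimension $\ell-1$; fix a basis $e^1,\ldots,e^{\ell-1}$. For $u=\sum\hat u_{ir}L_{ir}\in\h$, define the multi-affine polynomial
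\[
[u]=\det\bigl(\phi_i(e^1),\ldots,\phi_i(e^{\ell-1}),\phi_i(\hat u)\bigr)_{i\in\cI}.
\]
Set $Z=[1]$ and $Z_j=[\La_j]$. Then $Z_j=\pm\det(\phi_i|_K)_{i\neq j}$ does not involve $\sigma_j$. On $\Delta$ we have $\sum_i\La_i\phi_i(e)=\sum e_{ir}L_{ir}$, so a row operation gives $\La_j[u]=uZ_j$. Hence
\[
[u]=uZ,\qquad\La_j=Z_j/Z .
\]
Transversality says precisely that $Z$ has no zero on $\Sigma$, and we fix the sign so that $Z$ and all $Z_j$ are positive there.

Lebesgue measure in the variables $L_{ir}=\La_i\sigma_{ir}$ is $\prod_i\La_i^{m_i}\,d\La\,d\sigma$. The $\ell$ affine equations which cut out $\Delta$ have jacobian $Z$ with respect to $\La$. Thus, up to a constant,
\begin{equation}\label{eq:rho}
d\mu=\rho\,d\sigma,\qquad\rho=Z^{-1}\textstyle\prod_i\La_i^{m_i}.
\end{equation}

\begin{lemma}\label{l:det} Let $U,V\in[\h]$.
\begin{enumerate}
\item[(a)] If $\del$ is the derivative in one coordinate of $\sigma_k$, then $V\del U-U\del V=Z_kW$ with $W$ multi-affine.
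\item[(b)] Let $U=fg$ with $f$ irreducible, $i\in\supp f$ and $k\notin\supp f$. If $f\nmid Z_k$ and $i\in\supp Z_k$, then $Z_i/g$ does not depend on $\sigma_k$.
\item[(c)] If $U>0$ on $\Sigma$ and $f$ is an irreducible factor of $U$, then
\[
N_f:=\sum_{i\in\supp f}H_i(f,f)/Z_i
\]
does not vanish identically on the hypersurface $\{f=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $U=[u]$ and $V=[v]$. Evaluate the $\ell+1$ forms $\phi_1,\ldots,\phi_\ell,\del\phi_k$ on the vectors $e^1,\ldots,e^{\ell-1},\hat u,\hat v$. The claim is the Desnanot--Jacobi identity for the rows $\phi_k,\del\phi_k$ and the columns $\hat u,\hat v$, with $\pm W$ the determinant of the whole matrix.

(b) By (a) with $V=Z_i$, the polynomial $Z_k$ divides $f(Z_i\del g-g\del Z_i)$, hence divides $Z_i\del g-g\del Z_i$. The latter does not involve $\sigma_i$, so it vanishes.

(c) Write $U=fg$. Choose an edge of $\Sigma$ along which $f$ is not constant, parallel to $\Sigma_i$ say, and let $\sigma^*$ be the zero of $f$ on the line through it. This point is not on the edge, so $H_i(f,f)\neq0$ there. Both $Z_i$ and $g$ are constant along the line, hence nonzero at $\sigma^*$.

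For any other $k\in\supp f$, part (a) with $V=Z_i$ gives $\del f=Z_kW/(Z_ig)$ on $\{f=0\}$. So the restriction of $H_k(f,f)/Z_k$ to this hypersurface is regular at $\sigma^*$. It vanishes there, because $\sigma^*_k$ is a vertex of $\Sigma_k$. Thus $N_f(\sigma^*)\neq0$.
\end{proof}

\subsection{Scalar curvature and twists}

Put $\cS_i(R)=-R^{-1}\dv_i^2(RH_i)$.

\begin{lemma}\label{l:scal} For any positive function $\psi$ on $\Delta$,
\[
-\psi^{-1}\dv^2(\psi H)=\sum_{i\in\cI}\La_i^{-1}\cS_i(\psi\rho).
\]
\end{lemma}
\begin{proof}
Consider $\Hess_{\sigma_i}(\varphi/\La_i)$ and the restriction of $\La_i^{-1}\Hess_\mu\varphi$ to $T\Sigma_i$, as operators on $\varphi$. They have the same symbol. Both kill every $u\in\h$, since $u/\La_i=[u]/Z_i$ is affine in $\sigma_i$. Hence they agree. For $\varphi$ supported in the interior, \eqref{eq:H} and~\eqref{eq:rho} now give
\[
\int\psi\,\langle H,\Hess_\mu\varphi\rangle\,d\mu=\sum_i\int\psi\rho\,\langle H_i,\Hess_{\sigma_i}(\varphi/\La_i)\rangle\,d\sigma .
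\]
Integrating both sides twice by parts proves the formula.
\end{proof}

The \emph{twist} $\Delta^w$ is the image of $\Delta$ under the projective map $\mu\mapsto\mu/w$, labelled by $L_{ir}/w$. Its affine functions are the $u/w$ with $u\in\h$. One of them is $\La_*:=1/w$. Note that $\Delta^w$ is a product of labelled simplices if and only if $w\in\bigcap_iE_i$. The case $q=0$ of the next lemma is an instance of~\cite[Theorem 1]{AC}.

\begin{lemma}\label{l:twist} Let $q=p-m-2$. Then $h_\bL$ is $(w,p)$-extremal if and only if the function
\[
\sfs:=-\La_*^{-q}\dv^2(\La_*^qH),
\]
computed on $\Delta^w$, is affine.
\end{lemma}
\begin{proof}
Twisting preserves $\sigma$ and replaces $\La_i$, $Z$, $\rho$ by $\La_i/w$, $wZ$, $w^{-m-1}\rho$. By~\eqref{eq:swp} and Lemma~\ref{l:scal}, both $s_{w,p}/2w$ and $\sfs$ are equal to $\sum_i(w/\La_i)\cS_i(w^{1-p}\rho)$.
\end{proof}

\section{Weighted extremal quotients of products of spheres}\label{s:main}

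\subsection{Quadrilaterals and bundles}

We first describe the building blocks. Suppose a polytope of type $(1,1)$ has affine coordinates $(u,v)$ such that, with $x=v/u$ and $y=(v-1)/u$,
\begin{equation}\label{eq:quad}
H=u^{-1}\bigl(A(x)\,\del_x^2+B(y)\,\del_y^2\bigr)
\end{equation}
for two cubic polynomials $A$ and $B$. In the affine coordinates,
\begin{equation}\label{eq:quad2}
H^{uu}=u^3(A+B),\quad H^{uv}=u^2\bigl((v-1)A+vB\bigr),\quad H^{vv}=u\bigl((v-1)^2A+v^2B\bigr).
\end{equation}

\begin{defn} Such a polytope is an \emph{extremal quadrilateral} if $A(t)+B(t)=\beta_1t+\beta_0$ has degree at most one.
\end{defn}

In this case~\eqref{eq:quad2} gives $\dv^2H=6\beta_1(2v-1)+12\beta_0u$. These are the extremal ambitoric metrics of~\cite{ACG} which appear in~\cite[\S4.4]{ACGL}.

Next let $F$ be a polytope of product type with tensor $H_F$, and let $\La_a$ $(a\in\cB)$ be positive affine functions on $F$. The \emph{bundle} $F[\La_a]$ is obtained by adjoining labels $L_{a0},L_{a1}\geq0$ subject to $L_{a0}+L_{a1}=\La_a$. Its metric is given by the generalized Calabi construction~\cite{ACGT}, \cite[\S3.5]{ACGL}, with fibre $F$ over a product of round projective lines.

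We allow one more positive affine function $\La_*$ on $F$, used as a weight with $q=1$. Let $\cB^*$ be $\cB\cup\{*\}$ if it is present and $\cB$ otherwise. Put $P=\prod_{a\in\cB^*}\La_a$, and set $\kappa_a=1$ for $a\in\cB$ and $\kappa_*=0$. Since $\rho=\rho_F\prod_{a\in\cB}\La_a$, Lemma~\ref{l:scal} gives
\begin{equation}\label{eq:bundle}
\sfs=\sum_{a\in\cB^*}\frac{2\kappa_a}{\La_a}-\frac1P\dv^2(PH_F).
\end{equation}

\begin{defn} Let $F$ be a product of labelled simplices. The functions $\La_a$ $(a\in\cB^*)$ are \emph{balanced} if they are nonconstant, pairwise nonproportional, and for each $a\in\cB^*$
\begin{equation}\label{eq:bal}
\dv H_F(d\La_a)+\sum_{b\neq a}\frac{H_F(\La_a,\La_b)}{\La_b}=\kappa_a\qquad\text{on the hyperplane }\La_a=0 .
\end{equation}
\end{defn}

For such an $F$, \eqref{eq:simplex} shows that $P\sfs$ is a polynomial of degree at most $\deg P+1$. For nonconstant, pairwise nonproportional $\La_a$, equation~\eqref{eq:bal} says that this polynomial vanishes where $\La_a$ does. So, for such functions, $\sfs$ is affine if and only if they are balanced.

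\begin{thm}\label{t:main} Let $\Delta$ be a polytope of type $(m_1,\ldots,m_\ell)$, let $w$ be a positive affine function on $\Delta$, and let $p\geq m+2$.
\begin{enumerate}
\item[(i)] Suppose $p=m+2$ or $w$ is constant. Then $h_\bL$ is $(w,p)$-extremal if and only if $\Delta^w$ is a product of extremal quadrilaterals and a bundle $F[\La_a]$, where $F$ is a product of labelled simplices and the $\La_a$ $(a\in\cB)$ are balanced. The quadrilaterals or the bundle may be absent, and $\cB$ may be empty.
\item[(ii)] Suppose $p=m+3$ and $w$ is nonconstant. Then $h_\bL$ is $(w,p)$-extremal if and only if $\Delta^w$ is such a product, except that now $\La_*=1/w$ is a function on $F$ and it is the $\La_a$ $(a\in\cB\cup\{*\})$ which are balanced.
\item[(iii)] In all other cases $h_\bL$ is not $(w,p)$-extremal.
\end{enumerate}
\end{thm}

Sufficiency follows from Lemma~\ref{l:twist} and the discussion above, since $\sfs$ is additive on products. The proof of necessity takes four further lemmas.

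\subsection{Poles of the scalar curvature}

Until the end of this section we rename $\Delta^w$ as $\Delta$ and assume that $\sfs$ is affine. If $q>0$ and $\La_*$ is nonconstant, put $\cI^*=\cI\cup\{*\}$, $m_*=q$ and $Z_*=[\La_*]$. Otherwise put $\cI^*=\cI$. For $T\subseteq\cI^*$ let $m_T=\sum_{k\in T}m_k$, which is positive unless $T$ is empty. With $Y=[\sfs]$, Lemma~\ref{l:scal} reads
\begin{equation}\label{eq:E}
\sum_{i\in\cI}\frac{\cS_i(R)}{Z_i}=\frac Y{Z^2},\qquad R=Z^{-1-m_{\cI^*}}\prod_{k\in\cI^*}Z_k^{m_k}.
\end{equation}
For any product $R=\prod f^{n_f}$ of powers of multi-affine polynomials,
\begin{equation}\label{eq:expand}
\cS_i(R)=m_i(m_i+1)-2\sum_fn_f\frac{\delta_if}f-\sum_fn_f(n_f-1)\frac{H_i(f,f)}{f^2}-\sum_{f\neq g}n_fn_g\frac{H_i(f,g)}{fg},
\end{equation}
where $\delta_if=\sum_{r\geq1}(1-(m_i+1)\sigma_{ir})\,\del f/\del\sigma_{ir}$. So~\eqref{eq:E} is an identity of rational functions, valid for complex $\sigma$. We exploit it in two ways.

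First, let $f$ be irreducible, with exponent $n$ in $R$. The terms of~\eqref{eq:E} with $i\notin\supp f$ have at most simple poles along $f=0$. Comparing double poles therefore gives
\begin{equation}\label{eq:pole}
-n(n-1)N_f=f^2Y/Z^2\qquad\text{on }\{f=0\}.
\end{equation}

Secondly, we may \emph{send $\sigma_i$ to infinity}, that is, replace it by $t\sigma_i$ and let $t\to\infty$. Let $U^\infty$ be the part of $U$ linear in $\sigma_i$ if $i\in\supp U$, and $U$ itself otherwise. Define $R^\infty$ factor by factor, and let $d$ be its degree in $\sigma_i$. By~\eqref{eq:expand},
\begin{equation}\label{eq:lim}
\cS_i(R)\to(d+m_i)(d+m_i+1),\qquad\cS_k(R)\to\cS_k(R^\infty)\quad(k\neq i).
\end{equation}

\begin{lemma}\label{l:supp} If $i\in\supp Z$, then $i\in\supp Z_j$ for every $j\in\cI^*\setminus\{i\}$.
\end{lemma}
\begin{proof}
Suppose the set $T$ of $j\neq i$ with $i\notin\supp Z_j$ is nonempty. Send $\sigma_i$ to infinity. Here $d=-1-m_i-m_T$, so~\eqref{eq:E} becomes
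\[
m_T(m_T+1)+\sum_{j\in T\cap\cI}\frac{Z_i}{Z_j}\,\cS_j(R^\infty)=0 .
\]
Let $j\in T\cap\cI$, and let $U,V\in[\h]$ both involve $\sigma_i$. By Lemma~\ref{l:det}(a), $V\del U-U\del V$ is affine in $\sigma_i$ for any derivative $\del$ in $\sigma_j$. Hence $U^\infty/V^\infty$ does not depend on $\sigma_j$. Taking $V=[L_{i1}]=\sigma_{i1}Z_i$, we see that $Z^\infty$ and the $Z_k^\infty$ with $k\notin T\cup\{i\}$ are all multiples of $Z_i$ by functions independent of $\sigma_j$.

We may therefore replace $R^\infty$ above by $R'=Z_i^{-1-m_T}\prod_{j\in T}Z_j^{m_j}$, which is smooth and positive on $\Sigma$. This gives
\[
m_T(m_T+1)R'=\sum_{j\in T\cap\cI}\frac{Z_i}{Z_j}\,\dv_j^2(R'H_j).
\]
The function $Z_i/Z_j$ is positive and affine in $\sigma_j$. Integration by parts as in~\cite{Don} shows that the integral of the $j$th term over $\Sigma_j$ equals $-\int_{\del\Sigma_j}R'Z_i/Z_j$, for a positive boundary measure. So the right side has nonpositive integral over $\Sigma$, while the left side is positive. This is a contradiction.
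\end{proof}

Call an irreducible factor of $Z_j$ \emph{private} if it does not divide $Z$.

\begin{lemma}\label{l:private} Let $j\in\cI^*$. If $Z_j$ has a private factor, then $m_j=1$ and this factor divides no other $Z_k$. If it has none, then $j\in\cI$ and $Z/Z_j$ is an affine function of $\sigma_j$ alone.
\end{lemma}
\begin{proof}
A private factor $f$ has exponent $m_T$ in $R$, where $T=\{k:f\mid Z_k\}$. By~\eqref{eq:pole} and Lemma~\ref{l:det}(c), $m_T=1$, and so $T=\{j\}$.

If there is no private factor, then $Z_j$ divides $Z$, and $Z/Z_j$ and $Z_j$ have disjoint supports. By Lemma~\ref{l:supp}, $Z/Z_j$ involves at most $\sigma_j$. For $j=*$ this would make $\La_*$ constant.
\end{proof}

In particular, if $*\in\cI^*$ then $q=1$. This proves Theorem~\ref{t:main}(iii).

\subsection{The bundle structure}

Define the \emph{blocks} of $\cI$ to be the supports of the irreducible factors of $Z$, together with the singletons $\{i\}$ for which $\La_i$ is constant. They are pairwise disjoint. Let $\cB$ be the set of the remaining indices, and let $\cB^*=\cB\cup(\cI^*\setminus\cI)$.

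\begin{lemma}\label{l:split} There are polytopes $\Delta_J$ of type $(m_i)_{i\in J}$, one for each block $J$, such that $\Delta=F[\La_a]$ with $F=\prod_J\Delta_J$. The $\La_a$ $(a\in\cB^*)$ are nonconstant, pairwise nonproportional affine functions on $F$. If $J=\supp f$ for an irreducible factor $f$ of $Z$, then $f$ is a constant multiple of the determinant $[1]$ of $\Delta_J$.
\end{lemma}
\begin{proof}
Let $Z=fg$ with $f$ irreducible, let $J=\supp f$, and take $i\in J$ and $k\in\cI\setminus J$. We claim that $\La_i=Z_i/(fg)$ does not depend on $\sigma_k$. If $f\nmid Z_k$, this follows from Lemmas~\ref{l:det}(b) and~\ref{l:supp}.

Suppose instead that $f\mid Z_k$. By Lemma~\ref{l:det}(a), on $\{f=0\}$ the ratios $Y/Z_i$ and $Z_j/Z_i$ $(j\in J)$ do not depend on $\sigma_k$. Hence neither does $Z_iN_f$, which is nonzero by Lemma~\ref{l:det}(c). The exponent $n$ of $f$ in $R$ is at most $-1$, and~\eqref{eq:pole} reads
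\[
-n(n-1)\,Z_iN_f=(Y/Z_i)\,(Z_i/g)^2 .
\]
So $Z_i/g$ does not depend on $\sigma_k$ along $\{f=0\}$. But $Z_i/g$ does not involve $\sigma_i$, and $f=0$ can be solved for $\sigma_i$ when the other variables are generic. The claim follows.

Now let $a\in\cB$. Since $a\notin\supp Z$ and $\La_a$ is nonconstant, Lemma~\ref{l:private} shows that $Z_a$ has a private factor $f$ and that $m_a=1$. We claim that the set $T=\{k\in\cI^*:a\in\supp Z_k\}$ is empty. For $k\in T$, Lemma~\ref{l:det}(a) with $U=Z_k$ and $V=Z$ shows that $f$ divides $\del Z_k/\del\sigma_{a1}$. In particular $k\notin\supp f$.

Send $\sigma_a$ to infinity in~\eqref{eq:E}. The terms indexed by $T$ disappear, and $f$ has exponent $1+m_T$ in $R^\infty$. The left side has a finite limit, so the right side does not involve $\sigma_a$, and it has no pole along $f=0$. The double pole of the limit gives $m_T(m_T+1)N_f=0$ on $\{f=0\}$. Hence $T$ is empty, and no $\La_k$ depends on $\sigma_a$.

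For each block $J$, the labels $L_{ir}=\La_i\sigma_{ir}$ with $i\in J$ thus depend only on $(\sigma_i)_{i\in J}$, and they determine these variables. They map $\Delta$ affinely onto a polytope $\Delta_J$, isomorphic to any face on which the other $\sigma_k$ are fixed at vertices. Together these maps send $\Delta$ onto $F=\prod_J\Delta_J$. Each $\La_a$ with $a\in\cB^*$ is affine and factors through $F$, so $\Delta=F[\La_a]$. No two of them are proportional, because each $Z_a$ has a private factor. Finally, \eqref{eq:rho} shows that $Z$ is a constant multiple of the product of the determinants $[1]$ of the $\Delta_J$.
\end{proof}

\subsection{Blocks with more than one element}

The parametrization of a determinantal hypersurface by null vectors, used below, is standard; compare~\cite{Pok}.

\begin{lemma}\label{l:block} If $J$ is a block with $|J|\geq2$, then $\Delta_J$ is an extremal quadrilateral, and every $\La_a$ $(a\in\cB^*)$ is constant along it.
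\end{lemma}
\begin{proof}
Let $f$ be the factor of $Z$ with support $J$. Put $U_k=f\La_k=fZ_k/Z$ for $k\in J\cup\cB^*$. In this proof $K$, $\h$ and $[\,\cdot\,]$ refer to $\Delta_J$, and the variables outside $J$ are fixed at generic values. Thus $f$ and all the $U_k$ lie in $[\h]$, and for $j\in J$ we have $U_j=[\La_j]$, up to a common constant.

\emph{Step 1: the $U_j$ with $j\in J$ are irreducible.} By Lemma~\ref{l:supp}, $\supp U_j=J\setminus\{j\}$. So every irreducible factor of $U_j$ is a private factor of $Z_j$. By Lemma~\ref{l:private}, $m_j=1$ and these factors divide no other $U_k$.

Suppose $U_j=gg'$ with $g$ irreducible and $g'$ nonconstant, and take $i\in\supp g$. By Lemma~\ref{l:det}(b) for $\Delta_J$, the ratio $U_i/g'$ does not depend on $\sigma_k$ for any $k\in\supp g'$. Then $g'$ divides $U_i$, a contradiction.

\emph{Step 2: a common zero.} Write $x_k=\sigma_{k1}$ and $\del_k=\del/\del x_k$, so that $\phi_k(e)=e_{k0}+x_k(e_{k1}-e_{k0})$. Recall that $U_j=\pm\det(\phi_k|_K)_{k\neq j}$. For $k\neq j$, this involves $x_k$ and is nonzero at the vertices of $\Sigma$. Hence
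\begin{equation}\label{eq:forms}
e_{k0},\quad e_{k1},\quad e_{k1}-e_{k0}\qquad\text{are nonzero linear forms on }K .
\end{equation}
For generic $e\in K\otimes\C$, the equations $\phi_k(e)=0$ therefore define a point $x^*=x(e)\in\C^J$, no coordinate of which is $0$ or $1$. Every polynomial in $[\h]$ vanishes at $x^*$.

By Step 1, at a generic zero of $U_j$ we have $\del_kU_j\neq0$ for all $k\neq j$. There the matrix $(\phi_k|_K)_{k\neq j}$ has corank one. If $e$ spans its kernel, then $\del_kU_j$ is a multiple of $e_{k1}-e_{k0}$, so $e_{k1}\neq e_{k0}$ and $x_k=x_k(e)$. Consequently, for generic $e$ and every $j$, the point $(x_k^*)_{k\neq j}$ is a generic zero of $U_j$.

Let $U$ be $f$ or some $U_k$ with $k\neq j$. It is not divisible by $U_j$, so it does not vanish identically on the $x_j$-line through $x^*$. It is affine on this line and vanishes at $x^*$. Thus $\del_jU(x^*)\neq0$, whereas $\del_jU_j=0$. So at $x^*$ the differentials $df$ and $dU_j$ $(j\in J)$ are pairwise independent, and the $dU_a$ $(a\in\cB^*)$ are nonzero.

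All these differentials lie in one plane. Indeed, differentiating $\sum_{j\in J}U_j\phi_j|_K=0$ gives $\sum_jdU_j\,\phi_j|_K=0$ at $x^*$, where the $\phi_j|_K$ have rank $|J|-2$. So the $dU_j$ span a plane. It contains every $d[u]$, since $[u]=\sum_j\phi_j(\hat u)U_j$.

\emph{Step 3: $|J|=2$.} Let $z=df$ and $z'$ be a basis of this plane, and put $t=z'/z$. Then $dU_j=c_j(z'-t_jz)$, with $c_j\neq0$ and the $t_j$ distinct. On functions of $z$ and $z'$, the derivative $\del_j$ acts as $\gamma_j(\del_z+t_j\del_{z'})$ with $\gamma_j\neq0$.

Put $x=x^*+\tau\xi$ with $\xi$ generic, and let $\tau\to0$. Each $\La_k=U_k/f$ tends to $dU_k/z$, a nonzero polynomial of degree at most one in $t=t(\xi)$. Let $Q(t)$ be the product of these limits over $k\in J\cup\cB^*$. It has degree $n\geq|J|$ and vanishes at each $t_j$. To leading order, $R$ is a constant multiple of $Q(t)/(\tau z)$, and
\[
\del_j^2\bigl(Q/z\bigr)=\gamma_j^2\,z^{-3}\bigl((t-t_j)^2Q\bigr)'' .
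\]
In the identity $\sfs=\sum_i\La_i^{-1}\cS_i(R)$, the left side and the terms with $i\notin J$ remain bounded. The coefficient of $\tau^{-2}$ therefore gives
\[
\sum_{j\in J}b_j\Bigl((t-t_j)Q''+4Q'+\frac{2Q}{t-t_j}\Bigr)=0,\qquad b_j=\frac{x_j^*(1-x_j^*)\gamma_j^2}{c_j}\neq0 .
\]
The coefficient of $t^{n-1}$ shows that $(n+1)(n+2)\sum b_j=0$. With $\beta=\sum b_jt_j$, the equation becomes
\[
\beta Q''=2Q\sum_{j\in J}\frac{b_j}{t-t_j}.
\]
The right side is nonzero, so $\beta\neq0$, and the coefficient of $t^{n-2}$ gives $n(n-1)=2$. Hence $n=|J|=2$, and the limits of the $\La_a$ $(a\in\cB^*)$ do not depend on $t$.

\emph{Step 4: the quadrilateral.} Let $J=\{1,2\}$. Now $K$ is spanned by a real vector $e$, and
\[
u=\textstyle\sum_re_{1r}L_{1r}=-\sum_re_{2r}L_{2r}
\]
spans $E_1\cap E_2$. Since $u=\La_1\phi_1(e)$ is a multiple of $\La_1U_2$, we may take it positive on $\Delta_J$. In the limit of Step 3, $\mu$ runs along the line $u=0$. So each $\La_a$ depends on $\Delta_J$ only through $u$.

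As $U_j\nmid f$, the constant $1$ lies in neither $E_1$ nor $E_2$. Choose $v\in E_1$ with $v-1\in E_2$. Then $(u,v)$ are affine coordinates, the $L_{1r}/u$ are affine in $x=v/u$, and the $L_{2r}/u$ are affine in $y=(v-1)/u$. Substitution in~\eqref{eq:H} gives~\eqref{eq:quad}, where $A$ and $B$ are constant multiples of $L_{10}L_{11}\La_1/u^3$ and $L_{20}L_{21}\La_2/u^3$. Both have degree exactly three, by~\eqref{eq:forms}.

In~\eqref{eq:bundle}, only the term $P^{-1}\dv^2(PH_J)$ depends on $v$, where $H_J$ is the tensor of $\Delta_J$. So this term is affine in $v$. Write $A=\sum a_rx^r$ and $B=\sum b_ry^r$, regard $P$ as a polynomial of degree $k$ in $u$, and use~\eqref{eq:quad2}. The coefficient of $v^3$ in $\dv^2(PH_J)$ is
\[
(a_3+b_3)\bigl(P''+8P'/u+12P/u^2\bigr).
\]
Its leading term has the factor $(k+3)(k+4)$, so $a_3+b_3=0$. The coefficient of $v^2$ is then
\[
(a_2+b_2)\bigl(uP''+8P'+12P/u\bigr)+3a_3\bigl(P''+4P'/u\bigr).
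\]
Its term in $u^{k-1}$ gives $a_2+b_2=0$. Its term in $u^{k-2}$ then gives $k(k+3)=0$. Thus $A+B$ has degree at most one, and $P$ does not depend on $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
It remains to prove necessity in (i) and (ii). By Lemmas~\ref{l:split} and~\ref{l:block}, the blocks with more than one element split off as extremal quadrilaterals. What is left is a bundle whose fibre is a product of labelled simplices, with nonconstant and pairwise nonproportional $\La_a$. Its function $\sfs$ is affine, so the $\La_a$ are balanced.
\end{proof}

\section{Products of $3$-spheres}\label{s:cuboids}

Suppose now that all $m_i=1$ and $p=m+2$. The fibre $F$ is then a product of $n$ intervals, and $H_F=\sum_iA_i(x_i)\del_i^2$. Each $A_i$ is a constant multiple of $L_{i0}L_{i1}\La_i$. It is thus a quadratic or cubic polynomial with simple real roots, and the $i$th interval is the one on which $A_i$ is positive between two consecutive roots. Every such polynomial arises, from the labels $(x-\alpha)/A_i'(\alpha)$ at the two endpoints $\alpha$.

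\begin{thm}\label{t:cuboid} Let $\Delta$ be a polytope of type $(1,\ldots,1)$. Then $h_\bL$ is $(w,m+2)$-extremal if and only if $\Delta^w$ is a product of extremal quadrilaterals and of bundles $F[\La_a]$ from the following list. The $x_i$ are suitable affine coordinates on the intervals, and the $\La_a$ are required to be positive on $F$.
\begin{enumerate}
\item[(a)] $n=1$, and there are any number of functions $\La_a=(x_1-\eta_a)/c_a$, where the $\eta_a$ are distinct and $c_a=A_1'(\eta_a)+A_1(\eta_a)\sum_{b\neq a}(\eta_a-\eta_b)^{-1}$.
\item[(b)] $n\geq2$, $A_i=c(1-x_i^2)$ with the same $c>0$ for all $i$, and there is one function $\La$, with $2c\La(0)=1$.
\item[(c)] $n=2$, $A_1$ and $A_2$ are cubics with $A_1'-A_2'\equiv1$, and there is one function $\La=x_1-x_2$.
\item[(d)] $n=2$, $A_1(t)=5a_2t^2+a_1t+a_0$ and $A_2(t)=7a_2t^2+b_1t+3a_0$, and there are three functions
\[
\frac{x_1}{a_1},\qquad\frac{2(x_2-x_1)}{3b_1-5a_1},\qquad\frac{2(x_2+x_1)}{3b_1+5a_1}.
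\]
\end{enumerate}
\end{thm}

Theorem 6 of~\cite{ACGL} is the case in which every factor is of type (a) with no functions $\La_a$. The equations~\eqref{eq:bal} resemble the locus equations of Chalykh, Feigin and Veselov~\cite{CFV}, and we borrow from that theory the idea of localizing along intersections of codimension two.

\begin{proof}
By Theorem~\ref{t:main}, we have to find the families of nonconstant, pairwise nonproportional $\La_a$ for which
\begin{equation}\label{eq:box}
\sum_a\frac2{\La_a}-\frac1P\sum_i\del_i^2(A_iP)\quad\text{is affine.}
\end{equation}
Here the support of $\La_a$ is the set of variables $x_i$ that it involves. We may assume that the family is \emph{connected}, meaning that the variables cannot be split into two groups with every support contained in one of them. For $n=1$, equation~\eqref{eq:bal} is (a). So let $n\geq2$.

We shall use the following observation.
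\begin{equation}\label{eq:obs}
\text{If $\La_a$ involves only $x_i$, then $A_i\neq0$ at the zero of $\La_a$.}
\end{equation}
Otherwise $\La_a$, being positive on $F$, would be proportional to $\La_i$. Then $Z_a$ would not involve $\sigma_i$, although $Z$ does, contrary to Lemma~\ref{l:supp}.

\emph{Step 1: pairs of variables.} Let $x=x_i$ and $y=x_j$. Suppose that $d\geq1$ of the functions involve both, $h$ involve $x$ but not $y$, and $h'$ involve $y$ but not $x$. The part of $P$ of top degree in $(x,y)$ is proportional to
\[
\Theta=x^hy^{h'}\sum_{r=0}^dc_rx^ry^{d-r},\qquad c_0c_d\neq0,
\]
which is a product of real linear forms. Let $\alpha_r$ and $\beta_r$ be the coefficients of $A_i$ and $A_j$.

Rescale $(x,y)$ to infinity in~\eqref{eq:box}. The leading term shows that $\alpha_3(x^3\Theta)_{xx}+\beta_3(y^3\Theta)_{yy}$ is a linear form times $\Theta$. The two extreme monomials determine this linear form, and the others give
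\[
\alpha_3c_{r-1}(d-r+1)(2h+d+r+4)+\beta_3c_r\,r\,(2h'+2d-r+5)=0\qquad(1\leq r\leq d).
\]
Taking $r=1$ and $r=d$, we see that $\alpha_3=0$ if and only if $\beta_3=0$. If both are nonzero and $d\geq2$, then
\[
\frac{c_0c_2}{c_1^2}=\frac{d-1}{2d}\cdot\frac{(2h+d+6)(2h'+2d+4)}{(2h+d+5)(2h'+2d+3)}>\frac{d-1}{2d}.
\]
This contradicts Newton's inequality for polynomials with real roots. So $d=1$ in the cubic case.

If $\alpha_3=\beta_3=0$, the same limit shows that $\alpha_2(x^2\Theta)_{xx}+\beta_2(y^2\Theta)_{yy}$ is a constant times $\Theta$. So
\[
\alpha_2(h+r+1)(h+r+2)+\beta_2(h'+d-r+1)(h'+d-r+2)
\]
takes the same value for all $r$ with $c_r\neq0$. It is strictly concave in $r$, since $\alpha_2,\beta_2<0$. Hence only $c_0$ and $c_d$ are nonzero, and since the roots are real, $d\leq2$. If $d=2$, the two linear forms have opposite slopes, and
\begin{equation}\label{eq:top}
(2h+5)\alpha_2=(2h'+5)\beta_2 .
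\end{equation}

By connectedness, the $A_i$ are all cubic or all quadratic. Two supports share at most one variable in the cubic case. They share at most two in the quadratic case, as three numbers cannot be pairwise opposite. A function involving two or more variables is not parallel to any other.

\emph{Step 2: one function.} Suppose there is just one function. We may write it as $\La=\sum x_i$, and~\eqref{eq:bal} says that $\sum A_i'(x_i)=1$ on $\sum x_i=0$. Then $A_i''(x_i)=A_j''(x_j)$ on this hyperplane. For quadratics this gives (b). For cubics it forces $n=2$ and gives (c).

\emph{Step 3: intersections.} Suppose there are at least two functions. Take $\La_a$ involving at least two variables, and any other $\La_b$ whose support meets that of $\La_a$. Let $X=\{\La_a=\La_b=0\}$, and let $P_X$ be the product of all the functions of the family which vanish on $X$. Then $P_X$ and $D_i=\del_i^2P_X$ are binary forms in $\La_a$ and $\La_b$. The pole of order two of~\eqref{eq:box} along $X$ gives
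\begin{equation}\label{eq:flat}
\sum_iA_i(\xi_i)\,D_i=0\qquad\text{for every }\xi\in X .
\end{equation}

Suppose that $P_X=\La_a\La_b$ and that the supports share only $x_i$. Then $A_i=0$ on $X$, so $x_i$ is constant on $X$. Hence $\La_b$ involves only $x_i$, contrary to~\eqref{eq:obs}. The case $P_X\propto x_ix_j(x_i-x_j)$ is also impossible, since~\eqref{eq:flat} then gives $A_i(0)=0$.

Now let the $A_i$ be cubic, with $x_i$ the shared variable. By the last paragraph, a third function vanishes on $X$. It involves every variable of $\La_a$ and $\La_b$ other than $x_i$, and it shares at most one variable with each. So $\La_a$ involves exactly two variables $x_i,x_j$, the third function omits $x_i$ and is therefore unique, and $\La_b$ involves at most two variables. The case in which it involves only $x_i$ was just excluded. So in suitable coordinates
\[
P_X\propto(x_i-x_j)(x_j-x_l)(x_l-x_i),
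\]
and~\eqref{eq:flat} gives $A_i=A_j=A_l$. Then $x_i$ and $x_j$ range over the same interval, and $\La_a\propto x_i-x_j$ is not positive on $F$. Thus the cubic case does not occur.

Let the $A_i$ be quadratic, and let $I$ be the union of the two supports. We claim that $|I|=2$. Assume that $|I|\geq3$.

If $P_X=\La_a\La_b$, the supports share two variables $x_i,x_j$. By~\eqref{eq:flat}, the projection of $X$ to their plane lies on a conic $\lambda A_i+\lambda'A_j=0$ with $\lambda\lambda'\neq0$. So one of the two functions involves only $x_i$ and $x_j$, and the projection is its zero line. This line contains a point where $A_i=0$, and there also $A_j=0$. The function then vanishes at a vertex of $F$, which is absurd.

If $\deg P_X\geq3$, then no nonzero vector $\nu\in\C^2$ satisfies $\del_\nu^2P_X=0$, because the linear factors of $P_X$ are distinct. Put $\nu_i=(\del_i\La_a,\del_i\La_b)$, so that $D_i=\del_{\nu_i}^2P_X\neq0$ for $i\in I$.

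Suppose $\xi_i\nu_i+\xi_j\nu_j=0$ with $i\neq j$ in $I$ and $\xi_i\xi_j\neq0$. Differentiating~\eqref{eq:flat} twice in this direction gives $(A_i''+A_j'')\xi_i^2D_i=0$, which is impossible. So the $\nu_i$ are pairwise independent. For any $i\neq j$ in $I$ there is then a point of $X$ at which all the other coordinates are endpoints. It is not a vertex of $F$, so~\eqref{eq:flat} makes $D_i$ and $D_j$ proportional. But the squares of three of the $\nu_i$ span $S^2\C^2$. Hence a two-dimensional space of second order operators kills $P_X$. This space contains a nonzero square $\del_\nu^2$, a contradiction. The claim follows, and by connectedness $n=2$.

\emph{Step 4: the plane.} There are at most two oblique lines $\La_a=0$, by Step 1. Any line of the family parallel to an axis meets each oblique line. By the two cases excluded after~\eqref{eq:flat}, a second oblique line passes through the intersection point. So there are exactly two oblique lines, and all the lines are concurrent. In suitable coordinates,
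\[
P\propto x^hy^{h'}(y^2-x^2),\qquad h,h'\in\{0,1\}.
\]

If $h=h'$, then~\eqref{eq:top} and~\eqref{eq:flat} give $A_1''=A_2''$ and $A_1(0)=A_2(0)$. So the two intervals have the same product of endpoints. This is impossible, because either $|y|>|x|$ on all of $F$ or $|x|>|y|$ on all of $F$.

We may thus take $P=x(y^2-x^2)$, up to a constant. Then~\eqref{eq:top} and~\eqref{eq:flat} give $A_1$ and $A_2$ as in (d). Conversely, for these polynomials
\[
(A_1P)_{xx}+(A_2P)_{yy}=a_1(2y^2-12x^2)+6b_1xy+114\,a_2P .
\]
Expanding the quotient by $P$ in partial fractions shows that~\eqref{eq:box} holds exactly for the three functions in (d).
\end{proof}

\begin{ex} Cases (c) and (d) do occur. For (c), take $18A_1=(t-2)(3-t)(t+5)$ and $18A_2=t-t^3$ on $F=[2,3]\times[0,1]$. For (d), take $F=[6,7]\times[9,10]$ and
\[
A_1=5(x-6)(7-x),\quad A_2=7(y-9)(10-y),\quad\La_a=\frac x{65},\ \frac{y-x}{37},\ \frac{y+x}{362}.
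\]
The data are rational. The second example is therefore a compact toric orbifold of constant scalar curvature which is a Levi--K\"ahler quotient of $(\Sph^3)^5$.
\end{ex}

\section{Rigidity and examples}\label{s:rigid}

\subsection{Projective products}

\begin{cor}\label{c:big} Suppose all $m_i\geq2$. Then $h_\bL$ is $(w,m+2)$-extremal if and only if $\Delta^w$ is a product of labelled simplices. In particular, $h_\bL$ is extremal if and only if it is a product of Bochner-flat metrics.
\end{cor}
\begin{proof} Quadrilaterals and nonempty sets $\cB$ require an index with $m_i=1$.
\end{proof}

\begin{cor} Suppose $\ell\geq2$ and $E_i\cap E_j=0$ for all $i\neq j$. Then $h_\bL$ is not $(w,p)$-extremal for any $w$ and any $p\geq m+2$.
\end{cor}
\begin{proof} The condition is unchanged by twisting. It fails for a quadrilateral. It fails if $F$ has two factors, since both spaces then contain $1$. It also fails if $F$ is one simplex and $a\in\cB$, since $\La_a$ then lies in two of the spaces.
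\end{proof}

For $\ell\geq3$ this applies to a generic polytope with every labelling. For instance, it applies to any $3$-dimensional cuboid whose pairs of opposite facets meet in three skew lines.

\begin{cor} If $m\geq4$ and $w$ is nonconstant, then $h_\bL$ is not $(w,2m)$-extremal. In particular, $w^{-2}h_\bL$ does not have constant scalar curvature.
\end{cor}
\begin{proof} Here $2m>m+3$, and $s_{w,2m}$ is the scalar curvature of $w^{-2}h_\bL$.
\end{proof}

\subsection{Smooth quotients}

\begin{thm}\label{t:smooth} Suppose that the normals $dL_{ir}$ at every vertex of $\Delta$ form a basis of one fixed lattice, so that the quotient is a compact manifold. Then $h_\bL$ is extremal if and only if it is a product of Fubini--Study metrics.
\end{thm}
\begin{proof}
Assume that $h_\bL$ is extremal. By the duality of complementary minors, the value of $Z$ at a vertex is, up to sign and a common factor, the determinant of the normals there. So the positive multi-affine function $Z$ is constant. By Lemma~\ref{l:split}, $\Delta=F[\La_a]$, where $F$ is a product of simplices with constant $\La_i$. We must show that $\cB$ is empty, so suppose it is not. Below, $i$ runs over the factors of $F$, and
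\[
\sfs=\sum_a\frac2{\La_a}+\sum_i\frac{\cS_i(P)}{\La_i},\qquad\sfs_0:=\sum_i\frac{m_i(m_i+1)}{\La_i}.
\]

Let $i(a)$ be the first index in the support of $\La_a$, and let $N_i$ be the number of $a$ with $i(a)=i$. Send the $\sigma_i$ to infinity in order. By~\eqref{eq:lim} the limits are finite, so the affine function $\sfs$ is constant, and
\begin{equation}\label{eq:lower}
\sfs-\sfs_0=\sum_i\frac{N_i(N_i+2m_i+1)}{\La_i}\geq2\sum_a\frac{m_{i(a)}+1}{\La_{i(a)}}.
\end{equation}

The differential $d\La_a=dL_{a0}+dL_{a1}$ lies in the lattice. Expanding it at a vertex where $\La_a$ is least, we get $\La_a=c_a+\sum n_{a,ir}L_{ir}$, with $c_a>0$ and integers $n_{a,ir}\geq0$. Choose a vertex of $F$ uniformly at random. Let $n_{a,i}$ be the value of $n_{a,ir}$ for the $r$ with $\sigma_{ir}=1$, and let $\bar n_{a,i}$ be its mean. At this vertex $\La_a=c_a+\sum_i\La_in_{a,i}$, and~\eqref{eq:expand} gives
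\[
\sfs-\sfs_0=2\sum_a\frac{1+\sum_i(m_i+1)(n_{a,i}-\bar n_{a,i})}{\La_a}.
\]
For fixed $a$, the $n_{a,i}$ are independent and $1/\La_a$ is decreasing in each of them. So $(n_{a,i}-\bar n_{a,i})/\La_a$ has nonpositive mean. For $i=i(a)$ we have $(m_i+1)\bar n_{a,i}=\sum_rn_{a,ir}\geq1$, and hence
\[
1+(m_i+1)(n_{a,i}-\bar n_{a,i})\leq(m_i+1)\,n_{a,i}<(m_i+1)\La_a/\La_i .
\]
Taking means gives $\sfs-\sfs_0<2\sum_a(m_{i(a)}+1)/\La_{i(a)}$, which contradicts~\eqref{eq:lower}. The converse is clear.
\end{proof}

\subsection{Further balanced families}

The first example shows that the hypothesis of Corollary~\ref{c:big} is sharp for $\ell\geq3$. For $\ell\leq2$, every polytope of product type is projectively a product.

\begin{ex} Let $\ell\geq3$ and $m_\ell=1$. Let $F$ be the product of simplices of dimensions $m_1,\ldots,m_{\ell-1}$ with $\La_i=m_i+1$, so that the fibre is K\"ahler--Einstein. Then $\dv H_F(du)=u(\mu_0)-u$ for every affine $u$, where $\mu_0$ is the barycentre. So any nonconstant positive affine function $\La$ with $\La(\mu_0)=1$ is balanced, and $F[\La]$ has $\sfs=m+1$.

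If $\La$ has rational coefficients and involves every factor, we obtain a compact toric orbifold of constant scalar curvature which is not a toric product. Its polytope is not projectively a product of simplices, since $E_1\cap E_2$ consists of the constants and $1\notin E_\ell$.
\end{ex}

\begin{ex}\label{ex:dihedral} Let $F$ be the standard triangle, with labels $\sigma_0,\sigma_1,\sigma_2$, and let $k\geq2$. For small $\epsilon>0$, put $z=\sum z_r\sigma_r$ with $z_0=1-\epsilon^2$ and $z_1=\bar z_2=1+i\epsilon$. Each $z_r$ satisfies $z_r^2=\alpha z_r+\beta\bar z_r$, where $2\alpha=3-\epsilon^2$ and $2\beta=-1-\epsilon^2$. So~\eqref{eq:simplex} gives $H_F(z,z)=\alpha z+\beta\bar z-z^2$.

For $1\leq a\leq k$, let $\theta_a=(a-\frac12)\pi/k$ and $f_a=\mathrm{Im}(e^{i\theta_a}z)$. These functions are positive on $F$, and their product is a multiple of $\mathrm{Re}\,z^k$. We have
\[
\langle H_F,\Hess\mathrm{Re}\,z^k\rangle=k(k-1)\,\mathrm{Re}\bigl(\alpha z^{k-1}+\beta z^{k-2}\bar z-z^k\bigr).
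\]
Restricting this to $f_a=0$, we find that the left side of~\eqref{eq:bal} for the family $(f_a)$ is the constant
\[
c_a=(3-\epsilon^2)\sin\theta_a+\tfrac12(k-1)(\alpha\sin\theta_a+\beta\sin3\theta_a).
\]
As $\epsilon\to0$, it tends to $3\sin\theta_a+(k-1)\sin^3\theta_a>0$. Hence the functions $\La_a=f_a/c_a$ are positive and balanced. This gives an extremal Levi--K\"ahler structure on $\Sph^5\times(\Sph^3)^k$ for every $k$, in general with irrational labels.
\end{ex}

\begin{rem} Case (ii) of Theorem~\ref{t:main} occurs in every dimension. Take an interval with cubic $A$, let $\eta$ be the critical point of $A$ outside the interval, put $\La_*=|x-\eta|$, and multiply by any labelled simplices. Part (iii) does not extend below $m+2$: by~\eqref{eq:swp} and~\eqref{eq:simplex}, the Fubini--Study metric is $(w,m+1)$-extremal for every $w$.
\end{rem}

\end{document}
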